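\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathscr{D}}\newcommand{\W}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\overline{\partial}}
\newcommand{\les}{\lambda_{\mathrm{ess}}}

\begin{document}

\title[Counting the bound states of a magnetic waveguide]{On the number of bound states of a curved waveguide in a strong uniform magnetic field}
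\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the discrete eigenvalues of the Dirichlet Laplacian with uniform magnetic field $B$ on a planar strip that is straight outside a compact set. For every such strip which is not straight, their number is $\frac{|K|}{2\pi}B+\frac{\log 2}{\pi^2}\log B+o(\log B)$ as $B\to+\infty$, where $K$ is a band of positive area given by an obstacle problem. The second term does not depend on the strip.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

This article determines how many bound states a bent two-dimensional waveguide carries when it is placed in a strong uniform magnetic field.

\subsection{Which waveguides?}
We identify $\R^2$ with $\C$. Let $\gamma:\R\to\C$ be a smooth curve parametrized by arc length, with normal $\mathbf N=i\gamma'$ and compactly supported curvature $\kappa$, so that $\gamma''=\kappa\mathbf N$. Let $\delta>0$ be such that $\delta\|\kappa\|_\infty<1$ and
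\[
\Theta(s,t)=\gamma(s)+t\mathbf N(s)
\]
is injective on $\R\times[-\delta,\delta]$. No other restriction is put on $\delta$. The waveguide is $\Omega=\Theta(\R\times(-\delta,\delta))$ and its \emph{walls} are $\Gamma_\pm=\Theta(\R\times\{\pm\delta\})$. It has two straight \emph{ends}, in which $(s,t)$ are Cartesian coordinates. We call $\Omega$ \emph{bent} when $\kappa\not\equiv0$.

\subsection{The magnetic Laplacian and its threshold}
For $B>0$ and $\mathbf A=\frac12(-x_2,x_1)$, let $\mathscr P_B$ be the Dirichlet realization of $(-i\nabla-B\mathbf A)^2-B$ on $\Omega$. Its quadratic form is $\|\D\psi\|^2$, where
\[
\D=e^{-B|z|^2/4}\,2\db\,e^{B|z|^2/4},\qquad 2\db=\partial_1+i\partial_2 .
\]
The essential spectrum is a half-line $[\les,+\infty)$, where $\les=\les(B)$ is the bottom of the spectrum for the straight strip of the same width \cite[Section 2]{BLRR}. We denote by $N(B)$ the number of eigenvalues below $\les$, counted with multiplicity.

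\subsection{From the conjecture of Duclos and Exner to a counting problem}
Without magnetic field, every bent waveguide has a bound state \cite{DE95}. Compactly supported fields can remove these states \cite{EK05,KR14}, and Duclos and Exner conjectured that $N(B)=0$ for large $B$; see \cite{BLRR} for the history. Bon-Lavigne, Le Treust, Raymond and Royer \cite{BLRR} refuted this. They proved that $N(B)\geq1$ for large $B$ when $\delta$ is small and $\kappa^2$ has a unique, non-degenerate maximum. Their argument uses the bounded solution $u$ of
\[
-\Delta u=1\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
and requires $u$ to have a unique, non-degenerate maximum, larger than $\delta^2/2$. Under the same hypothesis on $u$, Le Treust, Raymond and Royer \cite{LRR} obtained the asymptotics of any fixed number of eigenvalues of the Dirac operator with infinite mass condition. These works concern the bottom of the spectrum. We count the eigenvalues all the way up to the threshold, in every bent waveguide.

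\subsection{Main result}
Let $w$ be the bounded solution of the obstacle problem
\begin{equation}\label{eq.w}
w\geq0,\qquad \Delta w=\one_{\{w>0\}}\ \text{ in }\Omega,\qquad w=\delta^2/2\ \text{ on }\partial\Omega .
\end{equation}
Borrowing a term from reaction-diffusion theory \cite{BSS}, we call $K=\{w=0\}$ the \emph{core} of the waveguide. In a straight strip, $w=t^2/2$ and $K$ is a line.

\begin{theorem}\label{th.main}
Assume that $\Omega$ is bent. Then $0<|K|<+\infty$ and, as $B\to+\infty$,
\[
N(B)=\frac{|K|}{2\pi}\,B+\frac{\log2}{\pi^2}\,\log B+o(\log B).
\]
\end{theorem}

Two preliminary results explain the second term. The first one locates the threshold.

\begin{proposition}\label{prop.ess}
As $B\to+\infty$, $\les=\frac{4\delta}{\sqrt\pi}B^{3/2}e^{-B\delta^2}(1+o(1))$.
\end{proposition}

The second one says that a bend, however small, opens the central line into a band along the whole waveguide.

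\begin{proposition}\label{prop.core}
Assume that $\Omega$ is bent. Then $K$ is the closed band between two disjoint real-analytic curves $C_\pm$ which run from one end of $\Omega$ to the other. In each end, the width of $K$ is equivalent to $ae^{-\pi|s|/\delta}$ for some $a>0$.
\end{proposition}

In the regime of thin strips considered in \cite{BLRR}, the leading coefficient is the elastic energy of the curve, up to a factor.

\begin{proposition}\label{prop.thin}
For fixed $\gamma$ and $\delta\to0$, $\displaystyle|K|=\frac{\delta^3}{9}\int_\R\kappa^2\dd s+O(\delta^4)$.
\end{proposition}

\begin{remark}~
\begin{enumerate}[\rm i)]
\item The conjecture of Duclos and Exner thus fails for every bent waveguide. A strong field binds one state per flux quantum through the core.
\item The function $r=w+u-\delta^2/2$ solves $-\Delta r=\one_K$ and vanishes on $\partial\Omega$. Hence $u>\delta^2/2$ on $K$. The inequality $\max u>\delta^2/2$ assumed in \cite{BLRR,LRR} therefore always holds.
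\item The second term can be understood as follows. In the straight strip, a state at the threshold pays energy at both walls. Where $K$ is wider than $1/B$, its two edges decouple and each of them only sees one wall. This gain of a factor $2$ yields $\frac{\log 2}{2\pi\delta}$ extra states per unit length, over a length $\frac\delta\pi\log B$ in each end.
\end{enumerate}
\end{remark}

The use of weighted $\db$-forms and holomorphic trial states comes from \cite{EKP16,HP17,BLTRS21}. The link between obstacle problems and exponentially small eigenvalues is also known. Hitrik, Sj\"ostrand and Vogel \cite{HSV} proved a Weyl law for the small singular values of $\db$ on a compact Riemann surface, with a remainder $o(B)$ in our notation, and Finski \cite{F25} treated Toeplitz operators. Continuing a weight across a free boundary is a device from the theory of planar orthogonal polynomials, see \cite{HW21}. These works have no essential spectrum. Here, an error by a constant factor in the energy, made in the ends, would produce infinitely many states. To our knowledge, both terms in Theorem \ref{th.main} are new, and so is Proposition \ref{prop.core}.

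Section \ref{sec.ess} deals with the straight strip and contains the proof of Proposition \ref{prop.ess}. Propositions \ref{prop.core} and \ref{prop.thin} are proved in Section \ref{sec.w}. In Section \ref{sec.cauchy} we introduce a Cauchy operator and estimate its norm. This single estimate gives the lower bound on $N(B)$ in Section \ref{sec.lower} and, by duality, the upper bound in Section \ref{sec.upper}.

By scaling, we take $\delta=1$, except in Section \ref{sec.thin}. We set $S=\R\times(-1,1)$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. The constants $c,C>0$ do not depend on $B$, which is large. The maximum principle is used in its Phragm\'en--Lindel\"of form: a subharmonic function which is bounded above, and nonpositive at the finite boundary points, is nonpositive.

\section{The essential spectrum}\label{sec.ess}

In the straight strip, $\D$ is gauge equivalent to $\D_0=e^{-Bt^2/2}\,2\db\,e^{Bt^2/2}$. After a Fourier transform in $s$, we obtain the forms $\|(\partial_t+Bt+\xi)y\|^2$ on $H^1_0(-1,1)$. Their lowest eigenvalue $\lambda(\xi)$ is even in $\xi$. It is the lowest Dirichlet eigenvalue of $-\partial_t^2+B^2t^2-B$ on an interval shifted by $\xi/B$, so it is convex by \cite[Section 6]{BL76}. Thus $\les=\lambda(0)$, and the next lemma contains Proposition \ref{prop.ess}.

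\begin{lemma}\label{lem.band}
Uniformly for $|\xi|\leq1$, $\lambda(\xi)\sim\frac4{\sqrt\pi}B^{3/2}e^{-B}\cosh2\xi$. Moreover,
\[
\lambda(\xi)\geq\les\big(1+c\min(\xi^2,1)\big),\qquad\xi\in\R .
\]
\end{lemma}

\begin{proof}
Let $|\xi|\leq1$ and $\varpi=e^{-Bt^2-2\xi t}$. Writing $y=\varpi^{1/2}g$, we have $\lambda(\xi)=\min\int\varpi g'^2/\int\varpi g^2$. By the Cauchy--Schwarz inequality,
\[
\int\varpi g'^2\geq g(0)^2\sum_\pm\Big|\int_0^{\pm1}\varpi^{-1}\Big|^{-1}\sim 4Be^{-B}\cosh(2\xi)\,g(0)^2,
\]
with equality when $\varpi g'$ is constant on each side of $0$. This choice of $g$ gives the upper bound, since $\int\varpi\sim\sqrt{\pi/B}$. Now let $g_\xi>0$ be the minimizer, normalized by $\int\varpi g_\xi^2=\int\varpi$. The quantity $|g_\xi(t)-g_\xi(0)|^2\leq CBe^{-B}|\int_0^t\varpi^{-1}|$ is bounded on $[-1,1]$ and tends to $0$ on $[-\frac34,\frac34]$. Hence $g_\xi=1+o(1)$ on $[-\frac34,\frac34]$, and the lower bound follows.

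Let $y_\xi=\varpi^{1/2}g_\xi$, $\eta=y_\xi/y_0$ and $m(t)=2B\int_t^1\tau y_0^2\dd\tau$. The ground state representation and an integration by parts give
\[
(\lambda(\xi)-\les)\|y_\xi\|^2=\int y_0^2\eta'^2+(2Bt\xi+\xi^2)y_0^2\eta^2
=\int y_0^2\Big(\eta'+\frac{\xi m}{y_0^2}\eta\Big)^2+\xi^2\int\Big(1-\frac{m^2}{y_0^4}\Big)y_\xi^2 .
\]
Here $m\geq0$ and $y_0^2-m=-\int_{|t|}^1e^{-B\tau^2}(g_0^2)'\dd\tau$. The equation for the even function $g_0$ reads $-e^{-B\tau^2}g_0'(\tau)=\les\int_0^\tau e^{-Bt^2}g_0\dd t$. So $y_0^2-m$ is nonnegative, and at least $c\les B^{-1/2}$ for $|t|\leq\frac12$, where $\eta\geq c$. Since $\|y_\xi\|^2\leq CB^{-1/2}$, we get $\lambda(\xi)-\les\geq c\les\xi^2$. Convexity takes care of $|\xi|\geq1$.
\end{proof}

Splitting a function into low and high frequencies, and applying Hardy's inequality to the low part, one finds $\int\langle s\rangle^{-2}|h|^2\leq C\int\min(\xi^2,1)|\hat h|^2+C\int_{|s|<1}|h|^2$. Therefore there is $c_0>0$ such that, for all $\psi\in H^1_0(S)$,
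\begin{equation}\label{eq.hardy}
\|\D_0\psi\|^2\geq\les\int_S\big(1+c_0\langle s\rangle^{-2}\big)|\psi|^2-C\les\int_{|s|<1}|\psi|^2 .
\end{equation}

\section{On the function \texorpdfstring{$w$}{w}}\label{sec.w}

From now on $\Omega$ is bent. The set $\C\setminus\Omega$ consists of two closed regions $O_\pm$, bounded by $\Gamma_\pm$. The coordinate $t$, extended by $\pm1$ on $O_\pm$, is $1$-Lipschitz on $\C$. Hence
\begin{equation}\label{eq.dist}
\operatorname{dist}(O_+,O_-)=2,\qquad \operatorname{dist}(z,O_\pm)=1\mp t(z)\quad\text{for }z\in\Omega .
\end{equation}
By the maximum principle, \eqref{eq.w} has at most one bounded solution. We construct it one wall at a time.

\subsection{The problem with one wall}
Let $w_+$ be the bounded solution of \eqref{eq.w} with boundary values $\frac12$ on $\Gamma_+$ and $0$ on $\Gamma_-$. It is obtained by exhaustion, it is Lipschitz, and $0\leq w_+\leq\frac12$; see \cite{PSU} for the basic theory. Comparison with $\frac14|z-z_1|^2$ shows that $w_+(z_1)=0$ when $\operatorname{dist}(z_1,O_+)\geq\sqrt2$. We extend $w_+$ by $\frac12$ on $O_+$ and by $0$ on $O_-$, so that $\Delta w_+\leq1$ in $\C$. The set $A_+=\{w_+>0\}\cap\Omega$ is connected, because each of its components reaches $\Gamma_+$ by the maximum principle. We define $w_-$ and $A_-$ symmetrically.

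\begin{lemma}\label{lem.saddle}
Let $W=m+\frac14|z-z_1|^2$ with $m\geq0$ and $z_1\in\C$. There is no zero $z_0$ of $w_+-W$ from which issue four segments on which, in cyclic order, $w_+-W$ is alternately positive and negative.
\end{lemma}

\begin{proof}
The open set $\mathcal U=\{w_+>W\}$ is contained in the disc $Q=\{W<\frac12\}$, of radius at most $\sqrt2$, and it contains $O_+\cap Q$. Each component of $O_+\cap Q$ contains a local minimum of $|z-z_1|$ on $O_+$. Such a point is either $z_1$ itself, or a point $\Theta(s,1)$ with $z_1=\Theta(s,1-d)$ and $0<d<\sqrt2$. By injectivity of $\Theta$ there is at most one such point, so $O_+\cap Q$ is connected. Since $w_+-W$ is harmonic in $\mathcal U\setminus O_+$, every component of $\mathcal U$ meets $O_+$. Thus $\mathcal U$ is connected.

If the four segments exist, we can join the two positive ones inside $\mathcal U$. We get a Jordan curve in $\mathcal U\cup\{z_0\}$ which encloses the beginning of a negative segment. This is impossible, since $w_+-W$ is superharmonic in $\C$.
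\end{proof}

In particular, $w_+-W$ cannot be harmonic near a point $z_0\in\overline{A_+}\cap\Omega$ and vanish there to second order. Indeed, it would then have four alternating segments or vanish near $z_0$. In the latter case $w_+=W$ on $A_+$, which is absurd since $A_+$ is unbounded.

\begin{lemma}\label{lem.reg}
The set $A_+$ is the band between $\Gamma_+$ and an analytic curve $C_+$ joining the two ends. Across $C_+$, the function $w_+|_{A_+}$ continues analytically as $\frac12\rho_+^2$, where $\rho_+>0$ in $A_+$ and $|\nabla\rho_+|=1$ on $C_+$.
\end{lemma}

\begin{proof}
We use the following alternative \cite{C98,KN77}, valid at each point $z_0$ of the free boundary. Either the free boundary is an analytic curve near $z_0$, with $\{w_+>0\}$ on one side only, or $w_+(z_0+h)=\frac12\langle Mh,h\rangle+o(|h|^2)$ with $M\geq0$ and $\operatorname{tr}M=1$. In the second case take $W=\frac14|z-z_0|^2$. If $M\neq\frac12\mathrm{Id}$, the eigendirections of $M$ contradict Lemma \ref{lem.saddle}. If $M=\frac12\mathrm{Id}$, then $z_0$ is an isolated zero of $w_+$, so $w_+-W$ is harmonic near $z_0$, which we have just excluded. Thus the free boundary is analytic. The continuation solves $\Delta\tilde w=1$ with zero Cauchy data, which gives its form.

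Next, $|\nabla w_+|^2>w_+$ in $A_+$. If this failed at $z_0$, the choice $z_1=z_0-2\nabla w_+(z_0)$, $m=(w_+-|\nabla w_+|^2)(z_0)$ would make $w_+-W$ vanish to second order at $z_0$. Hence $|\nabla\rho_+|^2\geq\frac12$ on $\overline{A_+}$. The flow of $\nabla\rho_+/|\nabla\rho_+|^2$ then identifies $\overline{A_+}$ with $\Gamma_+\times[0,1]$, along curves of bounded length.
\end{proof}

\subsection{Behavior in the ends}
We write $\zeta=x+iy$. Let $\Phi_\pm$ be a conformal map from $\{0<\pm y<1\}$ onto $A_\pm$ which sends $\R$ to $C_\pm$, $\R\pm i$ to $\Gamma_\pm$, and $x\to+\infty$ to the end $s\to+\infty$. These maps are smooth up to the boundary. We work in this end, with the coordinate $z=s+it$. The other end is treated in the same way.

\begin{lemma}\label{lem.end}
For large $s$, the function $\frac12\rho_\pm^2$ continues analytically to $|t|<2$. There are $a_\pm,b_\pm\in\R$ such that
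\begin{equation}\label{eq.end}
\tfrac12\rho_\pm^2=\tfrac12t^2-\frac{a_\pm}\pi e^{-\pi s}\sin\pi t+O(se^{-2\pi s}),\qquad \Phi_\pm(\zeta)=\zeta+b_\pm+O(xe^{-\pi x}),
\end{equation}
and these expansions can be differentiated. In particular, $C_\pm$ is a graph $t=a_\pm e^{-\pi s}+O(se^{-2\pi s})$.
\end{lemma}

\begin{proof}
The function $g=(\partial_s-i\partial_t)(w_+-\frac12t^2)$ is bounded and holomorphic in $A_+$. Its real part $\partial_sw_+$ vanishes on the wall, and $g=it$ on $C_+$. By reflection, $g\circ\Phi_+=i\mathfrak a$, where $\mathfrak a$ is a convergent power series in $e^{-\pi\zeta}$ with real coefficients. The imaginary part of $\Phi_+-\zeta+(\zeta-i)\mathfrak a$ is bounded and vanishes for $y=0$ and $y=1$. So this function is a series $\mathfrak b$ of the same type, and
\[
\Phi_+=\zeta-(\zeta-i)\mathfrak a+\mathfrak b .
\]
Let $a_0\leq1$ be the constant term of $\mathfrak a$. As $s\to+\infty$, $C_+$ approaches the line $t=a_0$ and $\partial_tw_+=t-a_0+o(1)$. Integrating from $C_+$ to the wall gives $(1-a_0)^2=1$, so $a_0=0$. This proves the expansion of $\Phi_+$, valid for $|y|<3$. Inverting it, we find $g=ia_+e^{-\pi z}+O(se^{-2\pi s})$ for $|t|<2$, and we integrate. The case of $w_-$ is symmetric.
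\end{proof}

\subsection{Proof of Proposition \ref{prop.core}}
For $p\in\R$ and $0\leq y\leq1$, we compare the two sides by means of
\[
h_p(\zeta)=w_+\big(\Phi_+(\zeta)\big)+w_-\big(\Phi_-(\bar\zeta+p)\big)-\tfrac14\big|\Phi_+(\zeta)-\Phi_-(\bar\zeta+p)\big|^2 .
\]
The Laplacians of the three terms are $|\Phi_+'|^2$, $|\Phi_-'|^2$ and $-|\Phi_+'|^2-|\Phi_-'|^2$, so $h_p$ is harmonic. It is bounded above. It is nonpositive for $y=0$, and also for $y=1$ by \eqref{eq.dist}. Hence $h_p\leq0$.

Suppose that $h_p\equiv0$. Then $|\Phi_+(x+i)-\Phi_-(x+p-i)|=2$ for all $x$. For large $x$, these two points must be mirror images in the axis of the end. Use the coordinate $z$ of this end in the whole plane. By unique continuation, $\Phi_-(\bar\zeta+p)=\overline{\Phi_+(\zeta)}$ everywhere. Hence $\Im\Phi_+(x+i)=1$ for all $x$, and $\Omega$ is straight. Since this is excluded,
\begin{equation}\label{eq.hp}
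h_p<0\quad\text{for }0<y<1 .
\end{equation}

If $C_+$ and $C_-$ met, then for some $p$ both $h_p$ and $\nabla h_p$ would vanish at a point of $\R$, against Hopf's lemma. So these curves are disjoint. If $\overline{A_+}$ and $\overline{A_-}$ still met, connectedness would force $C_+\subset A_-$. Follow a path in $A_+$ from $C_+$ to $\Gamma_+$ until it leaves $A_-$. By the intermediate value theorem, it contains a point $\Phi_+(x+iy)=\Phi_-(x'-iy)$ with $0<y<1$. Then $h_{x'-x}(x+iy)>0$, against \eqref{eq.hp}. Thus $\overline{A_+}\cap\overline{A_-}=\emptyset$. It follows that $w=w_++w_-$, and that $K$ is the band between $C_+$ and $C_-$.

Finally take $p=b_+-b_-$. By \eqref{eq.end},
\[
h_p=-\frac{a_+-a_-}{\pi}\,e^{-\pi(x+b_+)}\sin\pi y+O(x^2e^{-2\pi x}).
\]
On the other hand, \eqref{eq.hp}, Hopf's lemma and the maximum principle give $h_p\leq-ce^{-\pi x}\sin\pi y$ for $x\geq0$. Therefore
\begin{equation}\label{eq.a}
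a=a_+-a_->0 ,
\end{equation}
and the proposition is proved. In particular, $0<|K|<+\infty$.

\subsection{Proof of Proposition \ref{prop.thin}}\label{sec.thin}
Let $t=\delta\tau$, $n(s)=1/\cosh s$ and $W=n\cos\tau$. We have
\[
\delta^2\Delta=\partial_\tau^2-\frac{\delta\kappa}{1-\delta\tau\kappa}\partial_\tau+\delta^2\big((1-\delta\tau\kappa)^{-1}\partial_s\big)^2,
\]
so $-\delta^2\Delta W\geq n/4$ for small $\delta$. With $W$ as a barrier, we recover the expansion of \cite[Section 3]{BLRR} in the form
\[
\delta^{-2}u=\frac{1-\tau^2}2+\frac{\delta\kappa}6(\tau-\tau^3)+\delta^2\kappa^2\Big(\frac1{24}+\frac{\tau^2}{12}-\frac{\tau^4}8\Big)+O(\delta^3n).
\]
Set $\tau_1=\tau-\delta\kappa/6$, $k=\kappa^2/18$ and $q=\delta^{-4}(u-\delta^2/2)$. Then $q\leq k-\tau_1^2/(4\delta^2)+C\delta n$ everywhere, and $q\geq k-C\delta n$ on the curve $\tau_1=0$.

The function $r=w+u-\delta^2/2$ solves $-\Delta r=\one_K$ and vanishes on the walls. It satisfies $\delta^{-4}r\geq q$, with equality on $K$. Let $r_0=k(1-|\tau_1|)$. Away from $\tau_1=0$, where $r_0$ has a concave kink, $\delta^2\Delta r_0=O(\delta n)$. Take $C$ large. Then $r_0+C\delta W$ is nonnegative, superharmonic and larger than $q$. Also, $r_0-C\delta W$ is subharmonic for $\tau_1\neq0$, smaller than $q$ for $\tau_1=0$, and negative on the walls. By the maximum principle, $|\delta^{-4}r-r_0|\leq C\delta W$. Green's formula now gives
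\[
\int_Ku=\int_\Omega r=\frac{\delta^5}{18}\int_\R\kappa^2\dd s+O(\delta^6).
\]
We conclude by noting that $u=\delta^2/2+O(\delta^4)$ on $K$.

\section{Reduction to a Cauchy operator}\label{sec.cauchy}

\subsection{Conformal coordinates}
Let $F:S\to\Omega$ be a conformal map with $F(\R\pm i)=\Gamma_\pm$. It is smooth up to the boundary, and $F'$ does not vanish. In each end, $t-y$ is bounded, harmonic and zero on the walls. Hence $s+it=\zeta+\mathrm{const}+O(e^{-\pi|x|/2})$, with derivatives, and $J=|F'|^2=1+O(e^{-|x|})$. We transport all sets and functions to $S$ without changing their names. Integrals of $|\psi|^2$ and $|\D\psi|^2$ always refer to the area of $\Omega$. We set $v=\frac12-w$. Near the walls, $v$ is comparable to $1-|y|$, and $|\nabla v|=1+O(e^{-|x|}+1-|y|)$.

Let $\mathcal A_\pm$ be a simply connected open set made of $A_\pm$, the half-plane $\{\pm y\geq1\}$, a thin collar along $C_\pm$, and the set $\{|x|>x_0,\ \pm y>-\frac23\}$, with $x_0$ large. By Lemmas \ref{lem.reg} and \ref{lem.end}, $\rho_\pm$ is defined on $\mathcal A_\pm\cap S$ and vanishes only on $C_\pm$. Moreover, $\rho_\pm=\pm y+O(e^{-|x|})$ in $\mathscr C^2$. We have $\frac12\rho_\pm^2>w$ outside $\overline{A_\pm}$. This is clear in $K$, and beyond $K$ it follows from \eqref{eq.a}, from \eqref{eq.end} and from its $t$-derivative.

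We fix a smooth cutoff $\chi_\pm$ supported in $\mathcal A_\pm$, equal to $1$ near $\overline{A_\pm}$ and for $\pm y\geq1$. For large $|x|$ we take it to depend on $y$ only and to vary only where $\frac14<\mp y<\frac12$. Then
\begin{equation}\label{eq.gap}
\tfrac12\rho_\pm^2-w\geq ce^{-\pi|x|}\quad\text{on }\operatorname{supp}\nabla\chi_\pm .
\end{equation}

\subsection{One gauge for each wall}
Set
\[
R=\frac1\pi\log B,\qquad R_\pm=R\pm\sqrt R .
\]
We add to the flux through $K$ an auxiliary flux along $[-R,R]$. It will be removed by a change of gauge, but it changes the degree of the polynomials that we use. Fix $D>0$, and choose $D_B=D+O(1/R)$ such that
\begin{equation}\label{eq.nu}
\nu=\frac{B|K|}{2\pi}+\frac{D_BR}{\pi}=\frac{B|K|}{2\pi}+\frac{D}{\pi^2}\log B+O(1)
\end{equation}
is an integer. Let $\Lambda$ be an entire function, real on $\R$, such that $\Lambda'$ is the convolution of $D_B\one_{[-R,R]}$ with the centered Gaussian density of variance $\sqrt R$. Uniformly on $\overline S$, we have $\Im\Lambda=y(\Lambda'(x)+o(1))$ and $0\leq\Lambda'(x)\leq D_B$. Moreover, $\Lambda'(x)=D+o(1)$ for $|x|\leq R_-$.

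Let $V$ be the convolution of $\frac1{2\pi}\log|\zeta|$ with the measure $BJ\one_K+\Lambda'(x)\delta_{y=0}$, whose mass is $2\pi\nu$. It is subharmonic in $\C$, and $V-\nu\log|\zeta|$ is bounded at infinity. In $S$ we put
\[
U=V-\tfrac12\operatorname{sgn}(y)\Im\Lambda,\qquad\text{so that}\quad\Delta U=BJ\one_K,\quad |U-V|\leq C.
\]
The function $B|F|^2/4+Bv-U$ is harmonic in $S$. So there is a linear correspondence $\psi\leftrightarrow f$, given by a smooth nonvanishing factor, for which
\begin{equation}\label{eq.gauge}
|\psi|^2\dd z=e^{2Bv-2U}|f|^2J\dd\zeta,\qquad|\D\psi|^2\dd z=e^{2Bv-2U}|2\db f|^2\dd\zeta ,
\end{equation}
where $\mathrm{d}z$ and $\mathrm{d}\zeta$ denote area measures.

The function $U+B(w-\frac12\rho_\pm^2)\pm\frac12\Im\Lambda$ is harmonic in $\mathcal A_\pm\cap S$ and equals $V$ near the wall $y=\pm1$. Hence there is a holomorphic function $H_\pm$ on $\mathcal A_\pm$ with
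\begin{equation}\label{eq.H}
\Re H_\pm=U+B(w-\tfrac12\rho_\pm^2)\pm\tfrac12\Im\Lambda\ \text{ in }\mathcal A_\pm\cap S,\qquad\Re H_\pm=V\ \text{ for }\pm y\geq1 .
\end{equation}
For $|x|>x_0$ and $|y|\leq\frac14$, let $E=H_+-H_-$. Then $\Re E=\frac B2(\rho_-^2-\rho_+^2)+\Im\Lambda$. By \eqref{eq.end} and \eqref{eq.a},
\begin{equation}\label{eq.E1}
|E'|\geq cBe^{-\pi|x|}\geq ce^{\pi\sqrt R},\qquad|E''|\leq C|E'|\qquad\text{for }x_0<|x|\leq R_- .
\end{equation}
The integral of $|E'|$ over $|x|\geq R_+$ is $o(1)$, and $E$ has imaginary limits as $x\to\pm\infty$. The divergence theorem for $V$ on long rectangles shows that these limits differ by $2\pi i\nu$. Since $\nu$ is an integer, there is a constant $\alpha_B$ of modulus $1$ such that
\begin{equation}\label{eq.E2}
e^{E}=\alpha_B+o(1)\qquad\text{uniformly for }|x|\geq R_+ .
\end{equation}

\subsection{A rough estimate}
The next lemma will absorb the remainders of size $O(B^{-\infty})$.

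\begin{lemma}\label{lem.rough}
There is $\alpha_0>0$ such that, for $0\leq\alpha\leq\alpha_0$ and $\psi$ in the form domain,
\[
\int e^{-2\alpha|x|}e^{-2Bv}|\psi|^2\leq C\,\mathcal E_\alpha(\psi),\qquad\mathcal E_\alpha(\psi)=\int e^{-2\alpha|x|}\big(|\D\psi|^2+\les|\psi|^2\big).
\]
\end{lemma}

\begin{proof}
Let $g=e^{-\alpha|x|-Bv}\psi$. The operator $\D'=e^{-Bv}\D e^{Bv}$ corresponds to the magnetic field $B\one_K$. If $\mathbf A'$ is its vector potential, the diamagnetic and Poincar\'e inequalities in $\Omega$ give
\[
\|\D'g\|^2+B\int_K|g|^2=\|(-i\nabla-\mathbf A')g\|^2\geq c\|g\|^2 .
\]
It remains to use $|\D'g|\leq e^{-\alpha|x|}|\D\psi|+C\alpha|g|$, $v=\frac12$ on $K$, and $Be^{-B}\leq\les$.
\end{proof}

\subsection{The main estimate}
We say that a family of operators depending on $B$ is \emph{negligible} if, for every $\eps>0$, it has norm at most $\eps$ on a subspace of codimension $o(R)$. This is the case when the norm is $o(1)$, or when the squared Hilbert--Schmidt norm is $o(R)$. The property is stable under sums, adjoints, and products with bounded families.

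Let $\mathcal Cq(\zeta)=\frac1{2\pi}\int\frac{q(\zeta')}{\zeta-\zeta'}\dd\zeta'$, so that $2\db\,\mathcal Cq=q$. By Plancherel's formula in $x$,
\begin{equation}\label{eq.C}
\sup_{y}\|\mathcal Cq(\cdot+iy)\|_{L^2(\R)}\leq\sqrt2\,\|q\|,\qquad q\in L^2(S).
\end{equation}
Since $\partial\mathcal C$ is bounded on $L^2(\C)$, $\mathcal C$ also maps $L^2(S)$ to $H^1(S)$.

We introduce a thickened core, two Gaussian layers along its edges, and two layers along the walls:
\[
K_B=\{w\leq\tfrac12B^{-1/2}\},\quad
\mathsf g_\pm=\Big(\frac B\pi\Big)^{1/4}e^{-B\rho_\pm^2/2}\one_{\{|\rho_\pm|\leq B^{-1/4}\}},\quad
\W_\pm=A_\pm\cap\{v<B^{-1/2}\}.
\]
Note that $\operatorname{supp}\mathsf g_\pm\subset K_B\cap\{\chi_\pm=1\}$, and that $|y|\leq B^{-1/4}+Ce^{-|x|}$ on this support. For a pair $Y=(Y_+,Y_-)$ we set
\[
\|Y\|_\W^2=2B\sum_\pm\int_{\W_\pm}e^{-2Bv}|Y_\pm|^2\dd\zeta .
\]
Let $\tau\in\{1,-1\}$, and let $k_\pm$ be functions such that $k_\pm=1+O(e^{-|x|})+o(1)$ on $\operatorname{supp}\mathsf g_\pm$. For $\varphi\in L^2(S)$ we define $\mathsf T\varphi=(\mathsf T_+\varphi,\mathsf T_-\varphi)$ by
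\[
\mathsf T_\pm\varphi=\mathcal C\big(k_\pm\,\mathsf g_\pm\,e^{i\tau\Im H_\pm}\varphi\big).
\]

\begin{proposition}\label{prop.T}~
\begin{enumerate}[\rm (i)]
\item $\mathsf T_\pm$ is bounded, uniformly in $B$, with values in $L^2(S)$, in $L^2(\R\pm i)$, and for the norm $\|\cdot\|_\W$.
\item For the norm $\|\cdot\|_\W$, the operators $e^{-|x|}\mathsf T$, $\mathsf T\one_{\{R_-<|x|<R_+\}}$ and $\one_{\{|x|>R_-\}}\mathsf T\one_{\{|x|<R_+\}}$ are negligible.
\item For every $\eps>0$, $\|\mathsf T\varphi\|_\W\leq(1+\eps)\|\varphi\|$ on a subspace of codimension $o(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The trace theorem on the level curves of $\rho_\pm$ gives $\|\mathsf g_\pm h\|\leq C\|h\|_{H^1(S)}$. By duality, $\mathsf T_\pm$ is bounded on $L^2(S)$.

For $\zeta\in\overline{\W_\pm}$ and $\zeta'\in\operatorname{supp}\mathsf g_\pm$, we have $|\zeta-\zeta'|\geq c\langle x-x'\rangle$. The densities $2Be^{-2Bv}\one_{\W_\pm}$ and $\mathsf g_\pm^2$ have bounded mass in each vertical slab of width $1$. So the squared Hilbert--Schmidt norms in (ii) are $O(\sqrt R)$, and that of $\mathsf Te^{-|x|}$ is bounded. If moreover $|x'|>x_0$, then
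\[
\frac1{\zeta-\zeta'}=\frac1{x\pm i-x'}+O\big((B^{-1/4}+e^{-|x'|})\langle x-x'\rangle^{-2}\big).
\]
Let $\mathsf A_\pm$ be the Fourier multiplier on $\R$ with symbol $e^{-|\xi|}\one_{\{\pm\xi>0\}}$, and let
\[
\mathsf M_\pm\varphi(x)=\one_{\{|x|>x_0\}}\int\mathsf g_\pm e^{i\tau\Im H_\pm}\varphi\dd y .
\]
We have shown that $\mathsf T_\pm\varphi(\zeta)=\mp i\,\mathsf A_\pm\mathsf M_\pm\varphi(x)$ on $\W_\pm$ and on the wall, up to a bounded negligible operator. For $|x|>x_0$, both $\int\mathsf g_\pm^2\dd y$ and $2B\int e^{-2Bv}\one_{\W_\pm}\dd y$ are equal to $1+O(e^{-|x|})+o(1)$, and the latter is always bounded. This proves (i). It also reduces (iii) to the same statement for the operator
\[
\mathsf T^0=(\mathsf A_+\mathsf M_+,\mathsf A_-\mathsf M_-):L^2(S)\to L^2(\R)^2 .
\]

The diagonal entries of $\mathsf T^0(\mathsf T^0)^*$ are $\mathsf A_\pm^2$ up to negligible terms, and $\|\mathsf A_\pm\|=1$. So it suffices to prove that the off-diagonal entry $\mathsf A_+\mathsf c\,\mathsf A_-$ is negligible, where $\mathsf c=\mathsf M_+\mathsf M_-^*$ is the multiplication by a bounded function. We take $\tau=1$; for $\tau=-1$ the function $\mathsf c$ is conjugated and the argument is the same. Let $E_r(x)$ be the value of $E$ at the point of abscissa $x$ on the curve $\rho_-=r$. The formula for $\Re E$ gives, for $|x|>x_0$,
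\[
\mathsf c(x)=\int\mathsf g_+\mathsf g_-e^{i\Im E}\dd y=\sqrt{\frac B\pi}\int_{|r|<1/8}e^{-Br^2+E_r(x)}\dd r+O(e^{-|x|})+o(1),
\]
and the last integrand is $O(e^{-Br^2/2})$. We split $\mathsf c$ into three parts by smooth cutoffs.

Where $x_0<|x|<R_-$, we write $e^{E_r}=(e^{E_r}/E_r')'+e^{E_r}E_r''/E_r'^2$. By \eqref{eq.E1}, this part of $\mathsf c$ has the form $\mathsf c_1'+\mathsf c_2+O(e^{-|x|})$, with $\|\mathsf c_j\|_\infty=o(1)$. Since $\partial_x\mathsf A_\pm$ is bounded, its contribution is negligible.

Where $|x|>R_+$, we have $\mathsf c=\alpha_B+o(1)$ by \eqref{eq.E2}. Since $\mathsf A_+\mathsf A_-=0$, we have $\mathsf A_+\one_{\{|x|>R_+\}}\mathsf A_-=-\mathsf A_+\one_{\{|x|<R_+\}}\mathsf A_-$. The squared Hilbert--Schmidt norm of this operator is
\[
C\int_0^\infty\frac{\sin^2(R_+\xi)}{\xi}e^{-2\xi}\dd\xi=O(\log R).
\]

The remaining part is supported in a set of length $O(\sqrt R)$. Its contribution has squared Hilbert--Schmidt norm $O(\sqrt R)$.
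\end{proof}

\section{Lower bound for the number of eigenvalues}\label{sec.lower}

Take $D<\log2$. To a polynomial $P$ of degree at most $\nu-2$ we associate, through \eqref{eq.gauge}, the function $\psi$ given by
\[
f=(1-e^{-2Bv})P .
\]
It vanishes on the walls, and $|P|e^{-U}=O(|x|^{-2})$, so $\psi$ belongs to the form domain. Set $\varphi=(B/\pi)^{1/4}Pe^{-U-Bw}\sqrt J\,\one_{K_B}$. The map $P\mapsto\varphi$ is injective, and
\begin{equation}\label{eq.den}
\|\psi\|^2\geq(1+o(1))\,e^{B}\sqrt{\pi/B}\,\|\varphi\|^2 .
\end{equation}

The functions $Y_\pm=Pe^{-H_\pm}$ are holomorphic in $\mathcal A_\pm$ and tend to $0$ at infinity. Let $\Xi_\pm$ be the function of $\rho_\pm$ which increases from $0$ to $1$ across $\operatorname{supp}\mathsf g_\pm$, with derivative proportional to $\mathsf g_\pm^2$. Extend it by $0$ and $1$ on the two sides. The Cauchy--Pompeiu formula gives $\Xi_\pm Y_\pm=\mathcal C(Y_\pm\,2\db\,\Xi_\pm)$. Now $2\db\,\Xi_\pm=\pm i\mathsf g_\pm^2(1+O(e^{-|x|})+o(1))$, and \eqref{eq.H} shows that, on $\operatorname{supp}\mathsf g_\pm$,
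\[
\mathsf g_\pm Y_\pm=J^{-1/2}e^{\mp\Im\Lambda/2}e^{-i\Im H_\pm}\varphi .
\]
Hence $Y_\pm=\pm i\mathsf T_\pm\varphi$ on $\W_\pm$, for $\tau=-1$ and an admissible choice of $k_\pm$.

By \eqref{eq.gauge}, $\|\D\psi\|^2=4B^2\int e^{-2Bv}|\nabla v|^2|P|^2e^{-2U}\dd\zeta$. By Lemma \ref{lem.rough}, the region $v\geq B^{-1/2}$ contributes at most
\[
CB^2e^{-2\sqrt B}\int e^{-2Bv}|\psi|^2=o(1)\,\mathcal E_0(\psi).
\]
On $\W_\pm$, we have $|P|^2e^{-2U}=|Y_\pm|^2e^{\pm\Im\Lambda}\leq(e^D+o(1))|Y_\pm|^2$ and $|\nabla v|=1+O(e^{-|x|})+o(1)$. Let $\eps>0$. By Proposition \ref{prop.T}, on a subspace of codimension $o(R)$,
\[
\|\D\psi\|^2\leq2Be^D(1+\eps)\|\varphi\|^2+o(1)\,\mathcal E_0(\psi).
\]
Together with \eqref{eq.den} and Proposition \ref{prop.ess}, this gives
\[
\|\D\psi\|^2\leq\big(\tfrac12e^D(1+\eps)+o(1)\big)\les\|\psi\|^2 .
\]
The factor is smaller than $1$ when $\eps$ is small. The min-max principle yields
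\begin{equation}\label{eq.lower}
N(B)\geq\nu-o(R)\qquad\text{for every }D<\log2 .
\end{equation}

\section{Upper bound for the number of eigenvalues}\label{sec.upper}

Take $D>\log2$, and fix $\vartheta$ with $2e^{-D}<\vartheta<1$. We treat separately the region $|x|<R_+$, where there is a margin, and the far parts of the ends, where there is none.

\subsection{Estimate in the inner region}
For $M\geq1$, let $\beta=1$ for $|x|\leq R_-$ and $\beta=M$ for $|x|>R_-$. Let $L=K_B\cap\{|x|<R_+\}$.

\begin{proposition}\label{prop.inner}
For every fixed $M$, there is a subspace of $\mathscr C_0^\infty(\Omega)$, of codimension at most $\nu+o(R)$, on which
\[
\les\int_L\beta|\psi|^2\leq\vartheta\int\beta^{-1}|\D\psi|^2 .
\]
\end{proposition}

\begin{proof}
We argue by duality. For $\varphi\in L^2(L)$, set
\[
q=(B/\pi)^{1/4}e^{-U-Bw}\sqrt J\,\varphi,\qquad\eta=\mathcal Cq,\qquad X=|\eta|e^V .
\]
We impose the $\nu+2$ conditions $\int q\,\zeta^j\dd\zeta=0$ for $0\leq j\leq\nu+1$. Then $X=O(|\zeta|^{-3})$ at infinity. Note that $X^2$ is subharmonic outside $\overline L$.

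\emph{Step 1: a polynomial bound.} We use Carleman's inequality $\int\Delta\phi\,|\eta|^2e^\phi\leq\int|2\db\eta|^2e^\phi$, which follows from an integration by parts, with $\phi=2V+2\log(1+|\zeta|^2)$. It gives
\begin{equation}\label{eq.carleman}
\|X\|_{L^2(\C)}\leq CB^{1/4}R^2\|\varphi\| .
\end{equation}

\emph{Step 2: a representation formula.} Let $Y_\pm=\eta e^{H_\pm}$. By the Cauchy--Pompeiu formula,
\[
\chi_\pm Y_\pm=\mathcal C(\chi_\pm qe^{H_\pm})+\mathcal C(Y_\pm\,2\db\chi_\pm).
\]
By \eqref{eq.H}, $qe^{H_\pm}=(B/\pi)^{1/4}e^{-B\rho_\pm^2/2}\sqrt J\,e^{\pm\Im\Lambda/2}e^{i\Im H_\pm}\varphi$. Up to $O(B^{-\infty})$, the first term is therefore $\mathsf T_\pm\varphi$, with $\tau=1$. By \eqref{eq.gap}, $|Y_\pm|\leq CX\exp(-cBe^{-\pi|x|})$ on $\operatorname{supp}\nabla\chi_\pm$, and the last factor is $O(B^{-\infty})$ for $|x|\leq R_-$. Using \eqref{eq.carleman}, we obtain
\begin{equation}\label{eq.rep}
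\chi_\pm Y_\pm=\mathsf T_\pm\varphi+\mathcal Cr_\pm,\qquad\|r_\pm\|_{L^2(S)}\leq C\|X\|_{L^2(Z)}+o(1)\|\varphi\|,
\end{equation}
where $Z=\{|x|>R_-,\ \frac14\leq|y|\leq\frac12\}$ and $r_\pm$ is supported in $\overline S$.

\emph{Step 3: the set $Z$ is harmless.} Consider the Hilbert norm
\[
\|\varphi\|_*^2=\|\varphi\|^2+\int_{|y|=1}X^2\dd x+\int_{S\cap\{|x|>R_--1\}}X^2\dd\zeta .
\]
On $\overline{A_\pm}$ we have $X\leq C|Y_\pm|$. On $K\cap\{|x|>R_--1\}$ we have $B\rho_+^2=o(1)$, so $X\leq C|Y_+|$ there too. By \eqref{eq.rep}, \eqref{eq.C} and Proposition \ref{prop.T}\,(i),
\begin{equation}\label{eq.star}
\|\varphi\|_*\leq C\|\varphi\|+C\|X\|_{L^2(Z)} .
\end{equation}

We now bound $X$ pointwise on $Z$ by the mean value inequality. Discs of radius $\frac19$ give $X^2\leq C\|\varphi\|_*^2$. For $\pm y\geq1$, we have $X=|Y_\pm|$ with $Y_\pm$ in the Hardy space of the half-plane, so $\int X(x+iy)^2\dd x\leq\|\varphi\|_*^2$. If $d=|x|-R_+\geq1$, a disc of radius $d/2$ then gives $X^2\leq Cd^{-1}\|\varphi\|_*^2$. In the same way, $X^2\leq CR^{-1}\|\varphi\|_*^2$ on the circle $|\zeta|=4R$. The maximum principle for $|\zeta|X$ yields $X^2\leq CR|\zeta|^{-2}\|\varphi\|_*^2$ outside this circle.

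The integral of these bounds over $Z$ is $O(\sqrt R)\|\varphi\|_*^2$. So the linear map $\varphi\mapsto\eta e^V|_Z$ has squared Hilbert--Schmidt norm $O(\sqrt R)$ with respect to $\|\cdot\|_*$. Let $\eps>0$ be small. After $o(R)$ further conditions, $\|X\|_{L^2(Z)}\leq\eps\|\varphi\|_*$, and hence $\|X\|_{L^2(Z)}\leq C\eps\|\varphi\|$ by \eqref{eq.star}. From \eqref{eq.rep} and \eqref{eq.C} we deduce that $\|Y-\mathsf T\varphi\|_\W\leq C\eps\|\varphi\|$.

\emph{Step 4: conclusion.} On $\W_\pm$ we have $|\eta|^2e^{2U}=|Y_\pm|^2e^{\mp\Im\Lambda}$. The last factor is bounded, and it equals $e^{-D}+o(1)$ for $|x|\leq R_-$. By Proposition \ref{prop.T}\,(ii), the parts of $\mathsf T$ in which one of the two variables lies in $\{|x|>R_-\}$ are negligible. We apply Proposition \ref{prop.T}\,(iii) to $\one_{\{|x|\leq R_-\}}\varphi$, and we use \eqref{eq.carleman} in the region $v\geq B^{-1/2}$. On a subspace of $L^2(L)$ of codimension at most $\nu+o(R)$, we obtain
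\begin{equation}\label{eq.dual}
2B\int_S\beta e^{-2Bv+2U}|\eta|^2\dd\zeta\leq(e^{-D}+C_M\eps)\int_L\beta^{-1}|\varphi|^2\dd\zeta .
\end{equation}

Given $\psi\in\mathscr C_0^\infty(\Omega)$, choose $\varphi=\beta\bar fe^{Bv-U}\sqrt J\,\one_L$, and require that it belong to this subspace. Then $I=\int_L\beta|\psi|^2$ is equal to $\int\beta^{-1}|\varphi|^2$, and
\[
(B/\pi)^{1/4}e^{-B/2}I=\int qf\dd\zeta=-\int\eta\,2\db f\dd\zeta .
\]
The Cauchy--Schwarz inequality, \eqref{eq.gauge} and \eqref{eq.dual} give
\[
\frac{2}{\sqrt\pi}B^{3/2}e^{-B}I\leq(e^{-D}+C_M\eps)\int\beta^{-1}|\D\psi|^2 .
\]
The left-hand side is $\frac12\les I(1+o(1))$, and we take $\eps$ small.
\end{proof}

\subsection{Estimate in the ends}
In each end we now use straight coordinates $(s,t)$, oriented outwards and shifted so that $s=|x|+o(1)$. We set $\sigma=s-R-\frac12\sqrt R$. Let $\mathsf h=(1+\sigma)^{-2}$ where $\sigma>0$, and $\mathsf h=1$ in the rest of $\Omega$. We write $\mathcal E=\mathcal E_{\alpha_0}(\psi)$.

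\begin{lemma}\label{lem.outer}
There are constants $c_1\in(0,1)$ and $C_1,\sigma_0\geq1$ such that, in each end and for all $\psi\in\mathscr C_0^\infty(\Omega)$,
\[
\int_{s>R}(1-c_1\mathsf h)|\D\psi|^2\geq\les\int_{\sigma>\sigma_0}(1+c_1\mathsf h)|\psi|^2-C_1\les\int_{|\sigma|<1}|\psi|^2-O(B^{-\infty})\,\mathcal E .
\]
\end{lemma}

\begin{proof}
An ordinary cutoff would cost much more than $\les$, so we use a holomorphic one. We work in the gauge where $\D=\D_0$, and we regard the end as a part of a straight strip with coordinate $z=\sigma+it$. For a small fixed $\eps_0>0$, let
\[
\omega(z)=\exp\Big(-e^{-z}-\frac{\eps_0}{z^2+4}\Big).
\]
For $|t|\leq1$, we have $\frac12e^{-\sigma}\leq\Re e^{-z}\leq e^{-\sigma}$, and $\Re(z^2+4)^{-1}$ is comparable to $\langle\sigma\rangle^{-2}$. Let $\theta(s)$ be a smooth function increasing from $0$ to $1$ on $[R,R+1]$, and let $q=\theta'\omega e^{Bt^2/2}\psi$. On the support of $\theta'$, we have $\omega=O(B^{-\infty})$, and $B|t^2-2w|\leq C$ by \eqref{eq.end}. So Lemma \ref{lem.rough} gives $\les\|q\|^2=O(B^{-\infty})\mathcal E$.

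Let $e$ be the convolution of $q$ with $e^{-z^2}/(2\pi z)$. Then $2\db e=q$, and $\|\langle\sigma\rangle e\|\leq CR\|q\|$ on the strip. Put $\theta_B=\min(1,B(1-|t|))$ and $e_1=e^{-Bt^2/2}\theta_Be$. The function $\psi'=\theta\omega\psi-e_1$ is in $H^1_0$ of the strip, and
\[
\D_0\psi'=\theta\omega\,\D_0\psi+e_2,\qquad e_2=e^{-Bt^2/2}\big((1-\theta_B)q-i\theta_B'e\big).
\]
As $e_2$ is supported in $\{|t|\geq1-1/B\}$, we have
\[
\les\|\langle\sigma\rangle e_1\|^2+\|\langle\sigma\rangle e_2\|^2=O(B^{-\infty})\,\mathcal E .
\]
We apply \eqref{eq.hardy} to $\psi'$, in the variable $\sigma$. We bound the cross terms by $2|ab|\leq\eps_1\langle\sigma\rangle^{-2}|a|^2+\eps_1^{-1}\langle\sigma\rangle^2|b|^2$, with $\eps_1$ small. This gives
\begin{multline*}
\int\big(1+\eps_1\langle\sigma\rangle^{-2}\big)|\theta\omega|^2|\D\psi|^2\geq\les\int\Big(1+\frac{c_0}2\langle\sigma\rangle^{-2}\Big)|\theta\omega|^2|\psi|^2\\
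-C\les\int_{|\sigma|<1}|\psi|^2-O(B^{-\infty})\,\mathcal E .
\end{multline*}
Choose $\eps_1\ll\eps_0\ll c_0$. Then the weight on the left is at most $1-c_1\mathsf h$. The first weight on the right is at least $1+c_1\mathsf h$ for $\sigma>\sigma_0$, if $\sigma_0$ is large and $c_1$ is small.
\end{proof}

\subsection{Conclusion}
Let $\Omega'$ be $\Omega$ deprived of the two sets $\{\sigma>\sigma_0\}$. Let $\mathsf k=c_1\mathsf h$ on the two sets $\{s>R\}$, and $\mathsf k=1$ elsewhere. Choose $\eps>0$ such that $\vartheta_1=(1+\eps)^2\vartheta<1$, and consider the holomorphic function
\[
\omega_1(\zeta)=\Big(1+\frac{\eps\cosh\zeta}{\cosh R_*}\Big)^{-1},\qquad R_*=R+\tfrac12\sqrt R+\sigma_0+1 .
\]
On $S$ we have $\Re\cosh\zeta\geq\frac12\cosh x$, so $|\omega_1|\leq1$ and $|\omega_1|^2\leq C_\eps\mathsf h$. On $\Omega'$ we have $|\omega_1|\geq(1+\eps)^{-1}$. We fix $M\geq\max(1+C_1,C_\eps/c_1)$, so that $\beta^{-1}|\omega_1|^2\leq\mathsf k$.

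We apply Proposition \ref{prop.inner} to $\omega_1\psi$, noting that $\D(\omega_1\psi)=\omega_1\D\psi$. On $\Omega'\setminus K_B$ we have $\les\leq B^2e^{-\sqrt B}e^{-2Bv}$, so Lemma \ref{lem.rough} controls this region. Thus, for $\psi$ in a subspace of $\mathscr C_0^\infty(\Omega)$ of codimension at most $\nu+o(R)$,
\[
\les\int_{\Omega'}\beta|\psi|^2\leq\vartheta_1\int\mathsf k|\D\psi|^2+O(B^{-\infty})\,\mathcal E .
\]
We add the estimate of Lemma \ref{lem.outer} for both ends. Since $\vartheta_1<1$, and since $\beta\geq1+C_1$ where $|\sigma|<1$, we find
\[
\|\D\psi\|^2-\les\|\psi\|^2\geq c\int\mathsf h\big(|\D\psi|^2+\les|\psi|^2\big)-O(B^{-\infty})\,\mathcal E .
\]
The right-hand side is nonnegative for large $B$, because $e^{-2\alpha_0|x|}\leq C\mathsf h$. As $\mathscr C_0^\infty(\Omega)$ is a form core, the min-max principle gives
\begin{equation}\label{eq.upper}
N(B)\leq\nu+o(R)\qquad\text{for every }D>\log2 .
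\end{equation}
Theorem \ref{th.main} follows from \eqref{eq.nu}, \eqref{eq.lower} and \eqref{eq.upper} by letting $D\to\log2$.

\end{document}
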